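\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newenvironment{Proof}[1][Proof]{\noindent{\bfseries #1. }}{\hfill$\square$\medskip\par}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Dc}{\mathcal D}
\newcommand{\jb}{{\boldsymbol j}}
\newcommand{\lb}{{\boldsymbol \ell}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}

\title{Quasi invariant Sobolev norms for reversible PDEs: from local well-posedness to long time stability}
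\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faou and Gr\'ebert constructed almost invariant modified Sobolev norms for non resonant reversible systems whose nonlinearity is bounded and satisfies estimates on its Taylor coefficients. We remove these assumptions on the nonlinearity. It is enough that the local flow be smooth in one Sobolev space and propagate higher regularity, so derivatives may be lost. For this class of flows we find the non resonance condition that is necessary and sufficient at each order. This gives the optimal stability exponent for every frequency vector.

As an application we prove stability over times $\ep^{-r}$, with $r$ arbitrary, for non Hamiltonian Schr\"odinger systems with derivatives in the nonlinearity, on rational tori of any dimension and for almost every convolution potential. On the circle this covers every reversible semi linear scalar equation that satisfies the usual well-posedness condition. Explicit examples show that the result fails on irrational tori, and that well-posedness alone is not enough for systems.
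\end{abstract}

\tableofcontents

\section{Introduction}

In an eigenbasis of its linear part, a dispersive PDE on a compact manifold takes the form
\begin{equation}\label{eq}
i\dot u_a=\om_au_a+F_a(u),
\end{equation}
with $F$ at least quadratic. Local theory keeps a solution of size $\ep$ small for a time of order $\ep^{-1}$. For non resonant Hamiltonian equations, Birkhoff normal forms extend this time to $\ep^{-r}$ for any $r$, see \cite{BG06}. Faou and Gr\'ebert \cite[Theorem 3.1]{FG} showed that reversibility can replace the Hamiltonian structure. For each $r$ and each large $s$ they construct a function $N$ such that
$$
N(u)=\|u\|_s^2+O(\|u\|_s^3),\qquad \frac{d}{dt}N(u(t))=O(\|u(t)\|_s^{r+1}).
$$
They assume that $F$ loses no derivative and that its Taylor coefficients obey pointwise decay estimates. They also assume that the small divisors are bounded below by a negative power of the third largest index.

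The non resonance condition has since been weakened for Hamiltonian equations, by Bambusi, Feola and Montalto \cite{BFM} on all flat tori and by Bambusi, Bernier, Gr\'ebert and Imekraz \cite{BBGI} on compact manifolds. Both works use multilinear estimates and the Hamiltonian structure of the high frequency dynamics. On the circle, reversible equations with derivatives have been treated under a parity assumption, even in the quasi linear case, by Berti and Delort \cite{BD} and by Feola and Iandoli \cite{FI}. For Schr\"odinger equations with derivatives on tori of dimension $d\ge2$, the published results that we know concern Hamiltonian equations and reach fixed powers: $\ep^{-2}$ for quadratic nonlinearities in \cite{FM}, and $\ep^{-4}$ for cubic ones in \cite{FGI}.

In this paper we determine what the theorem of \cite{FG} really requires.
\begin{itemize}
\item The hypotheses on $F$ can be replaced by a property of the local flow: it is smooth in one Sobolev space and propagates higher regularity (Theorem \ref{main}). No multilinear estimate is assumed, $F$ may be unbounded, and only a low norm of the solution has to be small.
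\item Our non resonance condition, which is implied by that of \cite{FG}, is necessary at each order (Theorem \ref{converse}).
\item Reversible Schr\"odinger systems with an irrotational first order nonlinearity are stable over times $\ep^{-r}$ on rational tori of any dimension (Theorem \ref{nls}). An example is $i\partial_tu=-\Delta u+V\star u+|\nabla u|^2$. No parity is assumed.
\end{itemize}
One might hope that well-posedness without smoothness suffices, or that reversibility can replace the Hamiltonian structure in \cite{BFM}. Both statements are false (Proposition \ref{counter}). We also find that the coupled system of \cite[Section 3.2.2]{FG} needs an additional assumption.

The proof adapts three classical tools. Bochner's averaging \cite{Boc} conjugates the flow to that of a bounded vector field. Nonlinear interpolation, in the spirit of \cite{Tar,BS}, turns propagation of regularity into tame estimates on Taylor polynomials. The Fourier method of \cite{BDM} for the Sylvester equation solves the homological equation in operator norm, so that absolute values of coefficients never appear. Reversibility is then used as in \cite{FG}. Estimates requiring smallness only in a low norm appear, for Hamiltonian equations, in \cite{FM,BG25}.

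We do not treat quasi linear equations. We also leave open the case of scalar reversible equations in dimension $d\geq2$ whose first order term is a magnetic potential with non zero curl.

\section{Setting of the problem}

\subsection{Abstract formalism}

Let $\Nc$ be an infinite subset of $\Z^d\times\{1,\dots,n\}$. The size $|a|$ of $a\in\Nc$ is the maximum of $1$ and of the Euclidean norm of its component in $\Z^d$. Let $\Pc_s$ be the space of $u\in\C^\Nc$ such that
$$
\|u\|_s^2=\sum_{a\in\Nc}|a|^{2s}|u_a|^2<\infty .
$$
Differentiability is always meant in the real sense. We set $(\rho u)_a=\overline{u_a}$. We fix real frequencies $(\om_a)_{a\in\Nc}$ and write $e^{-it\om}$ for the linear flow.

Let $\Zc=\Nc\times\{\pm1\}$. For $j=(a,\delta)\in\Zc$ we put $|j|=|a|$, $\bar j=(a,-\delta)$ and $\om_j=\delta\om_a$. We put $z_j=u_a$ if $\delta=1$ and $z_j=\overline{u_a}$ if $\delta=-1$. For $\jb\in\Zc^k$ let
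$$
z_\jb=z_{j_1}\cdots z_{j_k},\qquad \Omega(\jb)=\om_{j_1}+\dots+\om_{j_k}.
$$
We call $\jb$ \emph{paired} if its entries can be grouped in pairs $(j,\bar j)$. When $|j_1|\ge|j_2|\ge\cdots$ we set
$$
\mu(\jb)=|j_3|,\qquad \Theta(\jb)=\frac{|j_1|\,|j_3|}{|j_2|}.
$$
Missing entries are given size $1$, and both functions are extended symmetrically.

To take symmetries into account we fix a group $\Gc$, possibly trivial, of diagonal unitary maps of $\Pc_0$. We call $\jb$ \emph{admissible} if $z_\jb$ is invariant under $\Gc$. For the translations of a torus, this means that $\jb$ has zero momentum.

\subsection{Hypotheses}

Fix $\sigma\ge0$.

\begin{definition}\label{regular}
A map $G$ from a neighborhood of $0$ in $\Pc_\sigma$ to $\Pc_\sigma$, with $G(0)=0$, is \textbf{regular} if
\begin{itemize}
\item[(a)] for each $k$, it is of class $C^k$ with bounded derivatives on some ball centered at $0$;
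\item[(b)] for each $s\ge\sigma$ there are $c_s,C_s>0$ such that $\|G(u)\|_s\le C_s\|u\|_s$ whenever $u\in\Pc_s$ and $\|u\|_\sigma\le c_s$.
\end{itemize}
\end{definition}

We consider a local flow $(\Phi^t)_{|t|\le1}$ near $0$ in $\Pc_\sigma$. Thus $t\mapsto\Phi^t(u)$ is continuous, $\Phi^0=\id$, and $\Phi^{t+t'}=\Phi^t\circ\Phi^{t'}$ near $0$ when the three times lie in $[-1,1]$. We assume the following.
\begin{itemize}
\item[(H1)] \textbf{Regularity}: the maps $\Phi^t$ are regular, with radii and constants independent of $t$, and $d\Phi^t(0)=e^{-it\om}$.
\item[(H2)] \textbf{Symmetry}: $\Phi^t$ commutes with $\Gc$.
\item[(H3)] \textbf{Reversibility}: $\rho\circ\Phi^t=\Phi^{-t}\circ\rho$.
\end{itemize}
Hypothesis (H1) is the usual outcome of a proof of local well-posedness by contraction, whatever auxiliary space that proof uses.

\begin{definition}\label{NR}
The vector $\om$ is \textbf{non resonant up to order $r$} if there are $\gamma,\alpha>0$ such that
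\begin{equation}\label{nr}
|\Omega(\jb)|\ge\gamma\,\Theta(\jb)^{-\alpha}
\end{equation}
for every admissible, non paired $\jb\in\Zc^k$ with $3\le k\le r$.
\end{definition}
The condition of \cite{FG} is $|\Omega(\jb)|\geq\gamma\mu(\jb)^{-\alpha}$ for all non paired $\jb$. It implies \eqref{nr} because $\Theta\ge\mu$.

\subsection{The case of a bounded vector field}\label{bounded}

Let $F$ be regular, with $dF(0)=0$, and commute with $\Gc$ and $\rho$. Then the flow of \eqref{eq} satisfies (H1)--(H3). Indeed, the implicit function theorem applied to Duhamel's formula in $C([-1,1];\Pc_\sigma)$ gives (a). The Picard iterates are bounded by $e^{C_s|t|}\|u(0)\|_s$ in $\Pc_s$, which gives (b). Finally (H2) and (H3) follow from uniqueness.

\section{Statement of the results and applications}

\subsection{Main result}

\begin{theorem}\label{main}
Let $r\ge2$. Assume (H1)--(H3) and that $\om$ is non resonant up to order $r$. Set $s_0=\sigma+(r-2)(\alpha+1)$. For each $s\ge s_0$ there are $\ep_s,C_s>0$ and a continuous, $\Gc$-invariant function $N_s^{(r)}\geq0$ on
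$$B_s=\{u\in\Pc_s:\ \|u\|_{s_0}<\ep_s\}$$
with the following properties.
\begin{itemize}
\item[(i)] For $u\in B_s$,
$$\big|N_s^{(r)}(u)-\|u\|_s^2\big|\le C_s\|u\|_{s_0}\|u\|_s^2.$$
\item[(ii)] An orbit $u(t)$ in $B_s$ is continuous in $\Pc_s$ and satisfies
$$\Big|\frac d{dt}N_s^{(r)}(u(t))\Big|\le C_s\|u(t)\|_{s_0}^{r-1}\|u(t)\|_s^2.$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, for each $s\ge s_0$ there is $c_s>0$ such that, if $u_0\in\Pc_s$ and $\ep=\|u_0\|_{s_0}\le c_s$, the orbit of $u_0$ exists for $|t|\le c_s\ep^{-(r-1)}$ and satisfies $\|u(t)\|_s\le2\|u_0\|_s$ there.
\end{corollary}

\begin{Proof}
As long as $\|u(t)\|_{s_0}\le2\ep$, assertions (i) and (ii) give $|\frac d{dt}N|\le C\ep^{r-1}N$ for $N=N_s^{(r)}$ and for $N=N_{s_0}^{(r)}$. If $c_s$ is small, Gronwall's lemma and (i) yield $\|u(t)\|_s\le\frac32\|u_0\|_s$ and $\|u(t)\|_{s_0}\le\frac32\ep$ for $|t|\le c_s\ep^{-(r-1)}$. So the value $2\ep$ is not reached in this interval, and (H1) allows us to continue the orbit.
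\end{Proof}

The next theorem is the converse.

\begin{theorem}\label{converse}
Let $k\geq3$, and suppose that no $\gamma,\alpha>0$ make \eqref{nr} true for all admissible, non paired $\jb\in\Zc^k$. Then there is a homogeneous polynomial field $F$ of degree $k-1$, as in Section \ref{bounded}, with the following property. For all $s\ge0$, $\Lambda>1$ and $\eta>0$ there are data of arbitrarily small norm $\ep=\|u_0\|_s$ whose solution leaves the ball of radius $\Lambda\ep$ of $\Pc_s$ before the time $\ep^{-(k-2)-\eta}$.
\end{theorem}

Hence the conclusion of Theorem \ref{main} holds for all flows satisfying (H1)--(H3) \emph{if and only if} $\om$ is non resonant up to order $r$. If $k$ is the first length at which \eqref{nr} fails, Corollary \ref{cor} gives the stability time $c\,\ep^{-(k-2)}$, and this exponent cannot be improved.

\subsection{Examples}

\subsubsection{Schr\"odinger systems with derivatives on the torus}

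Consider a flat torus of dimension $d$, with Fourier basis $e_a=e^{i\xi_a\cdot x}$, where $\xi_a$ is linear in $a\in\Z^d$. Let $Q(a)=|\xi_a|^2$. The torus is \emph{rational} if $Q(\Z^d)\subset q\Z$ for some $q>0$. This always holds when $d=1$. We study
\begin{equation}\label{NLS}
i\partial_tu=-\Delta u+V\star u+f(x,u,\nabla u),\qquad u(t,x)\in\C^n .
\end{equation}
The modes are now written $(a,p)$, and $V$ is the multiplier that gives the frequencies
$$
\om_{a,p}=Q(a)+m_p+v_{a,p}|a|^{-\nu}.
$$
The real masses $m_p$ and the exponent $\nu>0$ are fixed. The parameter $v$ ranges over $[-1,1]^{\Nc}$, with the uniform product measure.

The function $f(x,u,\zeta)$ is $C^\infty$, vanishes to second order at $(u,\zeta)=0$, and is reversible:
$$f(-x,\bar u,-\bar\zeta)=\overline{f(x,u,\zeta)}.$$
Here $\rho u(x)=\overline{u(-x)}$. Let $b=\partial_\zeta f$ and $c=\partial_{\bar\zeta}f$, evaluated at $(x,u,\nabla u)$. Each is a $d$-tuple of $n\times n$ matrices. We assume:
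\begin{itemize}
\item[(M)] The components of $b$ are scalar matrices. For every small smooth $u$ one has $b=\nabla\phi+i\beta$, with $\phi$ a complex function on the torus and $\beta\in\R^d$ a constant, both depending on $u$.
\end{itemize}

\begin{theorem}\label{nls}
Let the torus be rational and the masses $m_p$ pairwise distinct. For almost every $v$ the following holds. Let $f$ satisfy (M), and be independent of $x$ if $d\ge2$. Then for every $r$ there is $s_0$ such that the conclusions of Theorem \ref{main} and Corollary \ref{cor} hold for \eqref{NLS}.
\end{theorem}

In any dimension, (M) holds for every $f$ that depends only on $u$, $\bar u$ and $\nabla\bar u$. For $n=1$ it also holds for
$$
f=c_1\nabla u\cdot\nabla u+c_2|\nabla u|^2+c_3\nabla\bar u\cdot\nabla\bar u,\qquad c_i\in\R,
$$
with $\phi=2c_1u+c_2\bar u$. For $d=n=1$, condition (M) reduces to $\mathrm{Re}\int\partial_\zeta f\,dx=0$. This is the Mizohata type condition for well-posedness on the circle, see \cite{Chi}. For polynomial nonlinearities it is known to be necessary even for local well-posedness \cite{KO}.

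\subsubsection{Coupled NLS and other unstable systems}

None of the assumptions of Theorem \ref{nls} can simply be dropped. Below, the components of $f$ that are not mentioned vanish, and every $f$ is reversible.

\begin{proposition}\label{counter}
Let $v$ be arbitrary and consider one of the following cases.
\begin{itemize}
\item[(a)] The torus is not rational and $f_1=u_1^2$.
\item[(b)] $m_1=m_2$ and $f_1=|u_2|^2u_2$.
\item[(c)] The torus is rational, $d\ge2$, and $f_1=e_k(x)|u_2|^2u_1$ for a suitable $k$.
\item[(d)] $d=1$, $m_1\ne m_2$ and $f_1=|u_3|^2(u_2-i\partial_xu_1)$.
\end{itemize}
For all $s>d/2+1$ and $\Lambda>1$, there are solutions of arbitrarily small initial size $\ep$ in $H^s$ that leave the ball of radius $\Lambda\ep$ before the time $C_{\Lambda,s}\ep^{-2}$.
\end{proposition}

\begin{Proof}
In each case we give a datum of size comparable to $\ep$ and a Fourier coefficient $Y$, at a frequency of size comparable to $|a|$, such that $Y(0)=0$ and
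$$
i\dot Y=\om'Y+\varrho\,\ep|a|^{-s}e^{-i\om''t},\qquad \varrho\ge c\ep^2 .
$$
The difference $\om'-\om''$ either vanishes or tends to $0$ as $|a|\to\infty$ with $\ep$ fixed. Then $|a|^s|Y(t)|\geq\varrho\ep t/2$ on the time interval considered, which proves the claim.

(a) There is $k\in\Z^d$ such that $\{\xi_a\cdot\xi_k:a\in\Z^d\}$ is dense in $\R$. Otherwise the matrix of $Q$ would send each integer vector to a multiple of a rational vector. Testing this on the basis vectors and their pairwise sums would show that $Q$ is a multiple of a rational form.

We can therefore choose $|a|\to\infty$, with $a$ not collinear to $k$, so that $\om_{a+k,1}-\om_{a,1}-\om_{k,1}\to0$. Take $u_1(0)=\ep(|k|^{-s}e_k+|a|^{-s}e_a)$. The spectrum of the solution stays in the semigroup generated by $k$ and $a$. So the modes $k$ and $a$ evolve linearly. We take for $Y$ the mode $a+k$, and $\varrho=2\ep|k|^{-s}$.

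(b) Take $u_1(0)=0$ and $u_2(0)=\ep(1+|a|^{-s}e_a)$. Then $u_2$ evolves linearly. We take for $Y$ the mode $a$ of $u_1$, and $\varrho=\ep^2(2+|a|^{-2s})$.

(c) Choose non zero $k_0,k_1\in\Z^d$ with $\xi_{k_0}\cdot\xi_{k_1}=0$. Let $k=2k_0$ and $a=Nk_1-k_0$ with $N\to\infty$, so that $Q(a+k)=Q(a)$. Take $u_2(0)=\ep$ and $u_1(0)=\ep|a|^{-s}e_a$. The spectrum of $u_1$ stays in $a+\mathbb Nk$. We take for $Y$ its mode $a+k$, and $\varrho=\ep^2$.

(d) Let $|a|\to\infty$, with $\xi_a$ of the sign of $m_2-m_1$. Define $\ep\to0$ by $\ep^2\xi_a=\om_{a,2}-\om_{a,1}$. Take $u_1(0)=0$, $u_2(0)=\ep|a|^{-s}e_a$ and $u_3(0)=\ep$. For the mode $a$ of $u_1$ we have $\om'=\om''$ and $\varrho=\ep^2$.
\end{Proof}

Case (b) is the system of \cite[Section 3.2.2]{FG} with $g_1=|\phi|^2(\bar\psi\phi+\psi\bar\phi)$ and $g_2=0$. Its proof uses only $\hat V_1(a)-\hat V_2(a)\to0$. Thus for the smooth potentials considered there, the non resonance condition always fails, and the conclusion can fail too. Theorem \ref{nls} gives a corrected statement, with distinct masses.

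In case (d) the components $u_2$ and $u_3$ are linear waves, and $u_1$ solves a linear equation with a real transport term. The system is therefore well-posed and propagates regularity. With distinct masses it is also non resonant for almost every $v$, by Lemma \ref{typical} below. So smoothness cannot be replaced by continuity in (H1).

\section{Proof of the main theorem}

\subsection{Construction of the modified norms}\label{construction}

The letters $N,P,P_i$ denote powers of two, at least $1$. The projector onto the modes $N\le|a|<2N$ is $\Pi_N$.

A homogeneous polynomial map of degree $m$ is written $B(u)_a=\sum_{\lb\in\Zc^m}b_{a\lb}z_\lb$, with symmetric coefficients. Such formulas are meant for finitely supported $u$ and are extended by density. We also write $B(u^1,\dots,u^m)$ for the associated symmetric $\R$-multilinear map. To the coefficient $b_{a\lb}$ we attach the multi-index $\jb=((a,-1),\lb)$. The map $B$ commutes with $\rho$ if and only if its coefficients are real. It commutes with $\Gc$ if and only if only admissible $\jb$ occur.

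\begin{definition}
The polynomial $B$ is \textbf{tame of level $\tau$} if, for all $s\ge\tau$,
\begin{equation}\label{T}
\|B(u^1,\dots,u^m)\|_s\le C_s\sum_i\|u^i\|_s\prod_{l\ne i}\|u^l\|_\tau .
\end{equation}
\end{definition}
Inserting tame polynomials into the arguments of a tame polynomial gives a tame polynomial, whose level is the largest of the levels involved. Taking $s=\tau$ and $s=\tau+M$ in \eqref{T}, we see that for all $M\geq0$
\begin{equation}\label{L}
\|\Pi_NB(u^1,\dots,u^m)\|_\tau\le C_M\min(1,P/N)^M\prod_i\|u^i\|_\tau
\end{equation}
whenever all the $u^i$ are supported in $\{|a|<2P\}$.

The first lemma is proved in the Appendix.

\begin{lemma}\label{interp}
Let $G$ be regular, with homogeneous Taylor polynomials $G_m$ at $0$.
\begin{itemize}
\item[(i)] Each $G_m$ is tame of level $\sigma$.
\item[(ii)] Let $k\ge1$ and $s\ge\sigma$. On the set of $u\in\Pc_s$ with $\|u\|_\sigma$ small enough, $G$ is continuous for the topology of $\Pc_s$ and
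$$\Big\|G(u)-\sum_{m<k}G_m(u)\Big\|_s\le C\|u\|_\sigma^{k-1}\|u\|_s .$$
\item[(iii)] If $dG(0)=\id$, the local inverse of $G$ is regular.
\end{itemize}
\end{lemma}

The second lemma removes any loss of derivatives.

\begin{lemma}\label{average}
Under (H1)--(H3) there are regular maps $\Xi$ and $F$, commuting with $\Gc$ and $\rho$, with $d\Xi(0)=\id$ and $dF(0)=0$, and with the following property. If $u(t)$ is an orbit in $\Pc_s$ with $\|u(t)\|_\sigma$ small, then $y=\Xi(u)$ is such that $e^{it\om}y$ is of class $C^1$ in $\Pc_s$, and
\begin{equation}\label{eqy}
i\dot y=\om y+F(y).
\end{equation}
\end{lemma}

\begin{Proof}
Take an even function $\psi\in C_c^\infty(-\frac12,\frac12)$ with integral $1$, and set
$$
\Xi(u)=\int\psi(t)e^{it\om}\Phi^t(u)\,dt,\qquad G(u)=-i\int\psi'(t)e^{it\om}\Phi^t(u)\,dt .
$$
By (H1) these maps are regular, $d\Xi(0)=\id$ and $dG(0)=0$. They commute with $\Gc$. The substitution $t\mapsto-t$ and (H3) show that they commute with $\rho$. For $|t'|\le\frac12$ the group property gives
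$$
e^{it'\om}\,\Xi(\Phi^{t'}(u))=\int\psi(t-t')e^{it\om}\Phi^t(u)\,dt .
$$
Differentiating at $t'=0$ yields \eqref{eqy} in $\Pc_\sigma$, with $F=G\circ\Xi^{-1}$. This map is regular by Lemma \ref{interp}(iii).

By (H1) the orbit is locally bounded in $\Pc_s$. Hence $e^{it\om}y$ is locally Lipschitz in $\Pc_s$. By Lemma \ref{interp}(ii), $u$ and $F(y)$ are then continuous in $\Pc_s$, and $e^{it\om}y$ is $C^1$.
\end{Proof}

We turn to the homological equation. Let $\Dc$ be the operator that multiplies each coefficient $b_{a\lb}$ by $\Omega(\jb)=\Omega(\lb)-\om_a$.

\begin{lemma}\label{homo}
Let $B$ be tame of level $\tau$ and of degree $m\ge2$. Suppose that \eqref{nr} holds for every non paired $\jb$ occurring in $B$. Let $Z$ be the part of $B$ with $\jb$ paired. Let $\Psi$ have the coefficients $-b_{a\lb}/\Omega(\jb)$ for $\jb$ non paired, and $0$ otherwise, so that
$$\Dc\Psi=Z-B.$$
Then $Z$ and $\Psi$ are tame of level $\tau'=\tau+\alpha+1$. Their constants depend linearly on those of $B$ and are $O(1+\gamma^{-1})$.
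\end{lemma}

\begin{Proof}
Consider a block in which $u^i=\Pi_{P_i}u^i$, with $P_1\ge\dots\ge P_m$, and the output is projected by $\Pi_N$. Put $X=\max(N/P_1,P_1/N)$. On this block
$$\Theta(\jb)\le CXP_2.$$
Indeed, $\Theta$ is comparable to $NP_2/P_1$ if $N\ge P_1$, and to $P_1P_2/N$ if $P_2\le N\le P_1$. If $N\le P_2$, then $\Theta\le CP_1\le CXP_2$. Thus on the block either $\jb$ is paired and $\Omega(\jb)=0$, or $|\Omega(\jb)|\ge\kappa$, where $\kappa=c\gamma(XP_2)^{-\alpha}$.

Take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$ and $\chi'(0)=0$. Both $h(\lambda)=\chi(\lambda)$ and $h(\lambda)=(1-\chi(\lambda))/\lambda$ belong to $H^1(\R)$. Each is therefore of the form $\int\varphi(t)e^{-it\lambda}dt$ with $\varphi\in L^1$. Multiplying the coefficients by $h(\Omega(\jb)/\kappa)$ transforms $B$ into
$$
\int\varphi(t)\,e^{it\om/\kappa}B\big(e^{-it\om/\kappa}u^1,\dots,e^{-it\om/\kappa}u^m\big)\,dt .
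$$
This increases the norm of the block by at most the factor $\|\varphi\|_{L^1}$, because the linear flow is a diagonal isometry. The first choice of $h$ gives $Z$, and the second gives $-\kappa\Psi$.

We now use \eqref{L} with $P=P_1$ and $M$ large. For $s\ge\tau'$ we get
\begin{align*}
\|\Pi_N\Psi(u^1,\dots,u^m)\|_s
&\le \frac C\gamma\Big(\frac N{P_1}\Big)^{s-\tau}(XP_2)^\alpha\min\Big(1,\frac{P_1}N\Big)^M\|u^1\|_s\prod_{i\ge2}\|u^i\|_\tau\\
&\le\frac C\gamma\,X^{-1}\|u^1\|_s\prod_{i\ge2}P_i^{-1}\|u^i\|_{\tau'} .
\end{align*}
The same bound holds for $Z$ without the factor $\gamma^{-1}$. Summing over $P_2,\dots,P_m$, and using Young's inequality in $(N,P_1)$, we obtain \eqref{T}.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{main}]
Let $\Xi$ and $F$ be given by Lemma \ref{average}. We look for
$$\Psi=\id+\Psi_2+\dots+\Psi_{r-1},\qquad Z=Z_2+\dots+Z_{r-1}$$
such that
\begin{equation}\label{R}
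R(y)=\Dc\Psi(y)+i\,d\Psi(y)[-iF(y)]-Z(\Psi(y))
\end{equation}
has no Taylor term of degree less than $r$.

The term of degree $m$ of $R$ is $\Dc\Psi_m-Z_m+B_m$. Here $B_m$ is obtained by substitutions from the Taylor polynomials of $F$ and from $\Psi_l,Z_l$ with $l<m$. The Taylor polynomials of $F$ are tame by Lemma \ref{interp}(i). So we may apply Lemma \ref{homo} for $m=2,\dots,r-1$ in turn. Each step raises the level by $\alpha+1$, and all the polynomials obtained are tame of level $s_0$.

They also commute with $\Gc$ and with $\rho$. Indeed, each term of \eqref{R} preserves these properties, and so does division of the coefficients by the real numbers $\Omega(\jb)$. In particular $Z$ has real coefficients. Since only paired multi-indices occur in $Z$, we have $Z(w)_a=\lambda_a w_a$, where $\lambda_a$ is a real polynomial in the actions. Therefore
\begin{equation}\label{real}
\mathrm{Im}\big(\overline{w_a}\,Z(w)_a\big)=0\qquad\text{for all }a .
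\end{equation}

Let $\tilde F=F-\sum_{m<r}F_m$. By construction, $R$ is the sum of $i\,d\Psi(y)[-i\tilde F(y)]$ and of finitely many tame polynomials of degree at least $r$. By \eqref{T} and Lemma \ref{interp}(ii),
\begin{equation}\label{Rest}
\|R(y)\|_s\le C\|y\|_{s_0}^{r-1}\|y\|_s
\end{equation}
when $\|y\|_{s_0}$ is small. We define
$$
N_s^{(r)}(u)=\|\Psi(\Xi(u))\|_s^2 .
$$
This function is $\Gc$-invariant. Its continuity and assertion (i) follow from \eqref{T} and Lemma \ref{interp}(ii) with $k=2$.

To prove (ii), note the identity
$$
e^{it\om}\Psi(e^{-it\om}y)=\Psi(y)-i\int_0^te^{it'\om}\,\Dc\Psi(e^{-it'\om}y)\,dt' .
$$
It holds coefficient by coefficient. It extends to $\Pc_s$ because $\Psi$ and $\Dc\Psi$ are tame. Together with Lemma \ref{average}, it shows that along an orbit $w=\Psi(y)$ is such that $e^{it\om}w$ is $C^1$ in $\Pc_s$, and
$$i\dot w=\om w+Z(w)+R(y).$$
By \eqref{real},
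$$
\frac d{dt}\|w\|_s^2=2\,\mathrm{Im}\sum_a|a|^{2s}\,\overline{w_a}\,R(y)_a ,
$$
and \eqref{Rest} gives (ii).
\end{Proof}

\begin{remark}\upshape
Once \eqref{eqy} is given, the proof uses only that the Taylor polynomials of $F$ are tame and that the Taylor remainder is bounded. If one only knows $\|\tilde F(y)\|_s\le C\|y\|_s^r$, it gives (i) and (ii) with $\|u\|_s$ in place of $\|u\|_{s_0}$.

This covers the fields of \cite{FG}. Their Taylor polynomials are bounded on $\Pc_\tau$ for large $\tau$. For $N\ge8P$, the coefficients that enter \eqref{L} are $O(\mu^{\nu}(\mu/N)^M)$ for some fixed $\nu$ and every $M$. This gives \eqref{L} for large $\tau$, and hence \eqref{T} as in the Appendix. So we recover \cite[Theorem 3.1]{FG}, under the weaker condition \eqref{nr}.
\end{remark}

\subsection{Necessity of the non resonance condition}

\begin{Proof}[Proof of Theorem \ref{converse}]
In this proof $n$ is a sequence index. By assumption there are admissible, non paired $\jb^n\in\Zc^k$ such that, with $\Theta_n=\Theta(\jb^n)$,
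$$
|\Omega(\jb^n)|\le\ep_n^n,\qquad\text{where}\quad c_n=(n\Theta_n)^{-n},\quad \ep_n=c_n^n .
$$

\emph{Reduction.} Delete from $\jb^n$ all pairs $(j,\bar j)$. This preserves $\Omega$ and admissibility. It does not increase $\Theta$. To see this, order the sizes and suppose that two equal sizes in positions $i$ and $i+1$ are deleted. If $i\le2$, the old value of $\Theta$ is at least the largest remaining size, which bounds the new value. If $i\ge3$, the first two sizes are unchanged and the third does not increase.

Conjugating and passing to a subsequence, we may assume the following. The reduced multi-index $(j_1^n,\dots,j_{k'}^n)$ has a fixed length $k'\geq1$ and is ordered by decreasing size. The entry $j_1^n=(a_n,-1)$ occurs exactly $m$ times. Each entry is either independent of $n$ or tends to infinity in size. Note that $k-k'$ is even, that $|j_1^n|\le\Theta_n|j_2^n|$, and that $|j_3^n|\le\Theta_n$.

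\emph{The vector field.} Suppose first that $|a_n|\to\infty$. We thin the sequence so that $a_n$ is not a mode of any other reduced multi-index, and we keep the original labels $n$. Fix a mode $b$ different from all the $a_n$. Set
$$
F_{a_n}(u)=c_n\,|u_b|^{k-k'}z_{j_2^n}\cdots z_{j^n_{k'}},
$$
and $F_a=0$ for all other $a$. This field commutes with $\Gc$ and $\rho$. Its $n$-th term has norm at most $Cc_n\Theta_n^s\|u\|_s\|u\|_0^{k-2}$ in $\Pc_s$, and $\sum c_n\Theta_n^s<\infty$ for every $s$. Hence $F$ is regular, for any $\sigma$.

\emph{The solution.} Give the value $\ep_n|a|^{-s}$ to the mode $b$ and to each mode $a$ of the $n$-th reduced multi-index, and the value $0$ to all other modes. Then multiply $u_{a_n}(0)$ by $e^{i\vartheta}$, where $e^{-im\vartheta}=i$. The norm of this datum is comparable to $\ep_n$.

All these modes except $a_n$ evolve linearly. Writing $u_{a_n}(t)=u_{a_n}(0)e^{-it\om_{a_n}}Y(t)$, we find
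$$
\dot Y=\varrho_ne^{-it\Omega(\jb^n)}\,\overline Y^{\,m-1},\qquad Y(0)=1,
$$
where, for large $n$,
$$
\varrho_n=c_n\ep_n^{k-2}|b|^{-s(k-k')}|j_1^n|^s\prod_{i\ge2}|j_i^n|^{-s}\ge C^{-1}c_n\Theta_n^{-ks}\ep_n^{k-2}\ge\ep_n^{k-2+2/n}.
$$
In particular $\Omega(\jb^n)/\varrho_n\to0$. In the time variable $\varrho_nt$, the function $Y$ therefore converges to the solution of $Y'=Y^{m-1}$, $Y(0)=1$, on compact subsets of its interval of existence. That solution reaches any prescribed value in finite time. So the norm exceeds $\Lambda$ times its initial value before the time $C_\Lambda\ep_n^{-(k-2)-2/n}$.

If instead $a_n$ is constant, then all the entries are constant and $\Omega=0$. We keep a single term in $F$, with coefficient $1$. The same computation applies with any small $\ep$ in place of $\ep_n$, and with $\varrho=c\,\ep^{k-2}$.
\end{Proof}

\section{Proof of the result on Schr\"odinger systems}

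The momentum of a multi-index with entries $(a_i,p_i,\delta_i)$ is $\ell=\sum\delta_ia_i$. The following lemma is a variant of the arguments of \cite{BG06}, and is proved in the Appendix.

\begin{lemma}\label{typical}
Let the torus be rational and the masses distinct. For almost every $v$ and every $r$ there are $\gamma,\alpha>0$ such that
$$|\Omega(\jb)|\ge\gamma\big(\mu(\jb)(1+|\ell|)\big)^{-\alpha}$$
for all non paired $\jb$ of length $3\le k\le r$ and of momentum $\ell$, provided that $\ell=0$ or $d=1$.
\end{lemma}

We next remove the loss of derivatives, up to a translation. We use a gauge transformation as in \cite{HO,Her}, followed by one normal form step as in \cite{Sha}.

\begin{lemma}\label{gauge}
Assume (M) and let $\sigma>d/2+4$. There are regular maps $\Xi$ and $F$, with $d\Xi(0)=\id$ and $dF(0)=0$, such that $y=\Xi(u)$ transforms \eqref{NLS} into
\begin{equation}\label{drift}
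i\dot y=\om y+i\beta(y)\cdot\nabla y+F(y).
\end{equation}
This holds in both directions for small solutions that are continuous in $\Pc_s$, $s\ge\sigma+2$. The function $\beta$ is real and smooth, with $\beta(0)=0$ and $\beta\circ\rho=\beta$. The maps $\Xi$ and $F$ commute with $\rho$.
\end{lemma}

\begin{Proof}
Let $L=1-\Delta$. For $0\le k\le4$ we write $\Oc_k$ for any function of $u$ whose image under $L^{-k/2}$ is regular. Time derivatives are expressed through \eqref{NLS}. By the tame product and composition estimates in Sobolev spaces, $\Oc_k$ is stable under products and under smooth functions vanishing at $0$. A space derivative raises $k$ by one.

We have $\partial_tu=\Oc_2$ and $b,c=\Oc_1$, hence $\partial_tb,\partial_tc=\Oc_3$. In (M), $i\beta$ is the mean value of $b$, and we can take $\phi=\Delta^{-1}\mathrm{div}\,b$. Thus $\phi=\Oc_0$ and $\partial_t\phi=\Oc_2$.

The function $U=Lu$ satisfies
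$$
(i\partial_t+\Delta)U=(\nabla\phi+i\beta)\cdot\nabla U+c\cdot\nabla\overline U+\Oc_2 .
$$
Set $W=e^{-\phi/2}U$. The term $\nabla\phi\cdot\nabla U$ cancels, and we get
$$
(i\partial_t+\Delta)W=i\beta\cdot\nabla W+H+\Oc_2,\qquad H=e^{(\bar\phi-\phi)/2}c\cdot\nabla\overline W=\Oc_3 .
$$
In particular $(i\partial_t-\Delta)\overline W=\Oc_3$. Leibniz's rule then gives $(i\partial_t-\Delta)H=\Oc_4$. Therefore
$$
(i\partial_t+\Delta)L^{-1}H=L^{-1}(i\partial_t-\Delta)H+2\Delta L^{-1}H=-2H+\Oc_2 .
$$
We define
$$\Xi(u)=L^{-1}\big(W+\tfrac12L^{-1}H\big).$$
Since $\nabla L^{-1}H=\Oc_2$, the function $y=\Xi(u)$ satisfies $(i\partial_t+\Delta)y=i\beta\cdot\nabla y+\Oc_0$.

The map $\Xi$ is regular, and $d\Xi(0)=\id$ because $\phi$ and $c$ vanish at $u=0$. Expressing $u$ in terms of $y$ by Lemma \ref{interp}(iii) gives \eqref{drift}. Linearizing at $0$ shows that $dF(0)=0$. The computation says that $d\Xi$ maps one vector field to the other at small points of $\Pc_{\sigma+2}$. As $d\Xi$ is invertible on $\Pc_\sigma$, solutions correspond in both directions.

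Finally, the reversibility of $f$ implies that replacing $u$ by $\rho u$ changes $b$ and $c$ into $-\rho b$ and $-\rho c$. So $\beta$ is unchanged, and $\phi,W,H$ become $\rho\phi,\rho W,\rho H$. Hence $\Xi$ commutes with $\rho$, and so does $F$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{nls}]
By Lemma \ref{interp}(ii), the estimates for $y$ transfer to $u$, so it suffices to treat \eqref{drift}. We enlarge $s_0$ so that $s_0\ge\sigma+2$.

Let $T_\theta$ be the translation $x\mapsto x+\theta$. For a map $B$ put $B^\theta=T_{-\theta}\circ B\circ T_\theta$, and put $\beta^\theta=\beta\circ T_\theta$. With $y=T_\theta\tilde y$, equation \eqref{drift} becomes
\begin{equation}\label{frame}
\dot\theta=\beta^\theta(\tilde y),\qquad i\dot{\tilde y}=\om\tilde y+F^\theta(\tilde y).
\end{equation}

\emph{First case: $f$ does not depend on $x$.} Then $F^\theta=F$. We apply Section \ref{bounded} and Theorem \ref{main} to the equation for $\tilde y$, with $\Gc$ the group of translations. The non resonance condition is Lemma \ref{typical} with $\ell=0$. Since $N_s^{(r)}$ is translation invariant, the result holds for $y$.

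\emph{Second case: $d=1$.} The maps $F^\theta$ and $\beta^\theta$ are those that Lemma \ref{gauge} associates with $f(x-\theta,\cdot,\cdot)$. They are therefore smooth in $(\theta,\tilde y)\in\R\times\Pc_\sigma$. So \eqref{frame} is locally well-posed and propagates regularity, as in Section \ref{bounded}.

For a polynomial $B$, let $B^{[\ell]}$ be the part made of multi-indices of momentum $\ell$. It is a Fourier coefficient of $\theta\mapsto B^\theta$. Call $B$ \emph{localized} if the $B^{[\ell]}$ are tame of a common level, with constants decaying faster than any power of $\ell$. Equivalently, $B^\theta$ is smooth in $\theta$ and all its derivatives are tame of that level.

The Taylor polynomials $F_m$ are localized. Indeed, $F_m^{[\ell]}$ satisfies \eqref{L} uniformly in $\ell$, and its norm on $\Pc_\sigma$ decays rapidly by smoothness in $\theta$. The geometric mean of these two bounds is \eqref{L} with rapidly decaying constants, and \eqref{T} follows as in the Appendix.

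Localized polynomials are stable under substitutions, under $B\mapsto\partial_\theta B^\theta|_{\theta=0}$, and under multiplication by the Taylor polynomials of $\beta$. They are also stable under Lemma \ref{homo}. To see this, apply that lemma to each $B^{[\ell]}$, with the constant $\gamma(1+|\ell|)^{-\alpha}$ provided by Lemma \ref{typical}.

We now repeat the proof of Theorem \ref{main} with $w=\Psi^\theta(\tilde y)$. The only change is that \eqref{R} contains the additional term
$$i\beta(y)\,\partial_\theta\Psi^\theta(y)\big|_{\theta=0}.$$
Since $\beta(0)=0$, its part of degree $m$ involves only the $\Psi_l$ with $l<m$. It has real coefficients, because $\beta$ is real, $\beta\circ\rho=\beta$, and $i\partial_\theta$ multiplies each coefficient by a real number. It can therefore be included in $B_m$, and its Taylor remainder satisfies \eqref{Rest}.

We obtain $i\dot w=\om w+Z^\theta(w)+R^\theta(\tilde y)$, and $Z^\theta=Z$ satisfies \eqref{real}. Hence $\|w\|_s^2=\|\Psi(y)\|_s^2$ satisfies (i) and (ii). The proof of Corollary \ref{cor} applies unchanged.
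\end{Proof}

\section{Appendix: proof of the two technical lemmas}

\begin{Proof}[Proof of Lemma \ref{interp}]
(i) We first prove \eqref{L} with $\tau=\sigma$. For $N\le P$ it follows from the boundedness of $G_m$ on $\Pc_\sigma$.

Let $N>P$, let $M$ be an integer, and set $k=m+M$. Let $u$ be supported in $\{|a|<2P\}$, with $\|u\|_\sigma=1$. Write Taylor's formula of order $k$ for $G(l\lambda u)$, $l=1,\dots,k$, and invert the Vandermonde matrix. This gives constants $\kappa_l$ such that, for small $\lambda>0$,
$$
G_m(u)=\lambda^{-m}\sum_{l=1}^k\kappa_l\,G(l\lambda u)+O(\lambda^{k+1-m})\qquad\text{in }\Pc_\sigma .
$$
By Definition \ref{regular}(b),
$$\|\Pi_NG(l\lambda u)\|_\sigma\le N^{-k}\|G(l\lambda u)\|_{\sigma+k}\le C\lambda(P/N)^k.$$
The choice $\lambda=cP/N$, with $c$ small, gives $\|\Pi_NG_m(u)\|_\sigma\le C(P/N)^M$. Polarization yields \eqref{L}.

We now deduce \eqref{T}, which is clear for $s=\sigma$. Let $s>\sigma$. Split $G_m(u^1,\dots,u^m)$ according to the largest dyadic frequency $P$ among the arguments and the first position $i$ where it occurs. In the corresponding term, the $i$-th argument is $\Pi_Pu^i$ and the others are truncations of the $u^l$ to $\{|a|<P\}$ or $\{|a|<2P\}$. By \eqref{L}, its image under $\Pi_N$ has norm in $\Pc_s$ at most
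$$
C(N/P)^{s-\sigma}\min(1,P/N)^M\|\Pi_Pu^i\|_s\prod_{l\ne i}\|u^l\|_\sigma .
$$
For $M>s-\sigma$, Young's inequality in $(N,P)$ gives \eqref{T}.

(ii) The case $s=\sigma$ is Taylor's formula, so let $s>\sigma$. Set $E=G-\sum_{m\le k}G_m$. By (i), $E$ is regular, and it is enough to prove the assertions for $E$. By Taylor's formula, $dE(u)$ has norm $O(\|u\|_\sigma^k)$ on $\Pc_\sigma$.

Fix $s'>s$ and let $\ep=\|u\|_\sigma$ be small. Set
$$
u_{\le P}=\sum_{P'\le P}\Pi_{P'}u,\qquad E_P=E(u_{\le P})-E(u_{\le P/2}),
$$
with $u_{\le1/2}=0$, so that $E(u)=\sum_PE_P$. The sequence
$$
h_P=\sum_{P'\le P}(P'/P)^{s'-s}\|\Pi_{P'}u\|_s
$$
has $\ell^2$ norm at most $C\|u\|_s$. The bound on $dE$ gives $\|E_P\|_\sigma\le C\ep^kP^{\sigma-s}h_P$. Definition \ref{regular}(b) gives $\|E_P\|_{s'}\le CP^{s'-s}h_P$. Hence
$$
\|\Pi_NE_P\|_s\le Ch_P\min\Big(\ep^k(N/P)^{s-\sigma},\ (P/N)^{s'-s}\Big).
$$
By Young's inequality,
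$$
\|E(u)\|_s\le C\ep^{k(s'-s)/(s'-\sigma)}\|u\|_s .
$$
For $s'$ large the exponent is at least $k-1$, as required.

The same estimate bounds $\|\sum_{P>P_0}E_P\|_s$ by $C(\sum_{P>P_0}h_P^2)^{1/2}$. This tends to $0$ as $P_0\to\infty$, uniformly on compact subsets of $\Pc_s$. Each $E_P$ is continuous into $\Pc_\sigma$ and locally bounded in $\Pc_{s'}$, hence continuous into $\Pc_s$. So $E$ is continuous.

(iii) Property (a) follows from the inverse function theorem. The point $G^{-1}(y)$ is the limit in $\Pc_\sigma$ of the iterates $u^{l+1}=y-(G(u^l)-u^l)$, with $u^0=0$, and $\|u^l\|_\sigma\le2\|y\|_\sigma$. If $\|y\|_\sigma$ is small, (ii) with $k=2$ gives $\|u^{l+1}\|_s\le\|y\|_s+\frac12\|u^l\|_s$. Therefore $\|G^{-1}(y)\|_s\le2\|y\|_s$.
\end{Proof}

\begin{Proof}[Proof of Lemma \ref{typical}]
We order all multi-indices by decreasing size. Let $\jb$ be non paired, of length between $1$ and $r$. Then $\Omega(\jb)$ is an affine function of some $v_{a,p}$, whose slope has modulus between $|j_1|^{-\nu}$ and $r$. For given $p,p'$, the inequality
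\begin{equation}\label{weak}
\mathrm{dist}\big(\Omega(\jb)+m_p-m_{p'},\,q\Z\big)\ge\gamma_0|j_1|^{-\alpha_0}
\end{equation}
therefore fails with probability at most $C\gamma_0|j_1|^{\nu-\alpha_0}$. If $\alpha_0>\nu+dr$, these probabilities are summable over $\jb$. So for almost every $v$ there is $\gamma_0>0$ such that \eqref{weak} holds for all such $\jb$ and all $p,p'$.

Now let $\jb$ be as in the lemma. Set $\jb'=(j_3,\dots,j_k)$ and $\mu'=\mu(\jb)(1+|\ell|)$. Let $\kappa=\max(1,\alpha_0/\nu)$, and let $K$ be a large constant. We have $|j_1|\le k|j_2|+|\ell|$. So if $|j_2|\le K\mu'^{\,\kappa}$, the result follows from \eqref{weak} with $p=p'$.

Assume from now on that $|j_2|>K\mu'^{\,\kappa}$. If $\delta_1=\delta_2$, then
$$|\Omega(\jb)|\ge c|j_1|^2-C\mu(\jb)^2\ge1.$$
Otherwise we may suppose that $\delta_1=1$ and $\delta_2=-1$. Then
$$
\big|\Omega(\jb)-\big(Q(a_1)-Q(a_2)+m_{p_1}-m_{p_2}+\Omega(\jb')\big)\big|\le2K^{-\nu}\mu'^{\,-\alpha_0}.
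$$
We distinguish three cases.
\begin{itemize}
\item If $\jb'$ is not paired, \eqref{weak} applied to $\jb'$ gives $|\Omega(\jb)|\ge\frac12\gamma_0\mu'^{\,-\alpha_0}$.
\item If $\jb'$ is paired and $\ell=0$, then $a_1=a_2$. As $\jb$ is not paired, $p_1\ne p_2$. Hence $|\Omega(\jb)|\ge\frac12|m_{p_1}-m_{p_2}|$.
\item If $\jb'$ is paired and $\ell\ne0$, then $d=1$ and $a_1-a_2=\ell$. So $|Q(a_1)-Q(a_2)|\ge c|j_2|$, and $|\Omega(\jb)|\ge1$.
\end{itemize}
This completes the proof.
\end{Proof}

\begin{thebibliography}{99}
\bibitem{BBGI} D. Bambusi, J. Bernier, B. Gr\'ebert, R. Imekraz, \emph{Almost global existence for Hamiltonian PDEs on compact manifolds}, arXiv:2502.17969.
\bibitem{BFM} D. Bambusi, R. Feola, R. Montalto, \emph{Almost global existence for some Hamiltonian PDEs with small Cauchy data on general tori}, Comm. Math. Phys. 405 (2024).
\bibitem{BG06} D. Bambusi, B. Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006).
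\bibitem{BG25} J. Bernier, B. Gr\'ebert, \emph{Almost global existence for some nonlinear Schr\"odinger equations on $\mathbb T^d$ in low regularity}, Ann. Inst. Fourier 75 (2025).
\bibitem{BD} M. Berti, J.-M. Delort, \emph{Almost global solutions of capillary-gravity water waves equations on the circle}, Springer, 2018.
\bibitem{BDM} R. Bhatia, C. Davis, A. McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983).
\bibitem{Boc} S. Bochner, \emph{Compact groups of differentiable transformations}, Ann. of Math. 46 (1945).
\bibitem{BS} J. Bona, R. Scott, \emph{Solutions of the Korteweg--de Vries equation in fractional order Sobolev spaces}, Duke Math. J. 43 (1976).
\bibitem{Chi} H. Chihara, \emph{The initial value problem for Schr\"odinger equations on the torus}, Int. Math. Res. Not. (2002).
\bibitem{FG} E. Faou, B. Gr\'ebert, \emph{Quasi invariant modified Sobolev norms for semi linear reversible PDEs}, arXiv:0908.3112; Nonlinearity 23 (2010). Section and theorem numbers refer to the arXiv version.
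\bibitem{FGI} R. Feola, B. Gr\'ebert, F. Iandoli, \emph{Long time solutions for quasilinear Hamiltonian perturbations of Schr\"odinger and Klein--Gordon equations on tori}, Anal. PDE 16 (2023).
\bibitem{FI} R. Feola, F. Iandoli, \emph{Long time existence for fully nonlinear NLS with small Cauchy data on the circle}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 22 (2021).
\bibitem{FM} R. Feola, R. Montalto, \emph{Quadratic lifespan and growth of Sobolev norms for derivative Schr\"odinger equations on generic tori}, J. Differential Equations 312 (2022).
\bibitem{HO} N. Hayashi, T. Ozawa, \emph{On the derivative nonlinear Schr\"odinger equation}, Physica D 55 (1992).
\bibitem{Her} S. Herr, \emph{On the Cauchy problem for the derivative nonlinear Schr\"odinger equation with periodic boundary condition}, Int. Math. Res. Not. (2006).
\bibitem{KO} T. Kondo, M. Okamoto, \emph{Well- and ill-posedness of the Cauchy problem for semi-linear Schr\"odinger equations on the torus}, preprint (2025).
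\bibitem{Sha} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Tar} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972).
\end{thebibliography}

\end{document}
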